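# Locating the $0^-$ levels of $b^3\Pi_u$ in $\mathrm{Rb}_2$ without knowledge of the hyperfine constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperfine and Zeeman structure of a $0^+$ level of the $A^1\Sigma_u^+-b^3\Pi_u$ complex of $^{87}\mathrm{Rb}_2$ depends on its distance $\Delta$ from a dark $0^-$ level. The existing values of $\Delta$ rest on an assumed hyperfine constant that is uncertain by 20%. We derive explicit expressions for the line positions and show that this constant cancels between two levels that lie on opposite sides of their $0^-$ partners. The published spectra then place the $0^-$ ladder $33\pm2$ GHz above the deperturbed $0^+$ ladder, where the uncertainty includes an estimated allowance for vibrational overlaps. Individual values of $\Delta$ change by up to 14 GHz, and their uncertainties shrink by factors of two to about ten. Two parameters, fixed by two spectra, describe all six spectra with resolved splittings to within 4 MHz. This removes the reported anomaly of $\mathrm v_b=75$. The same data bound the axial hyperfine constant from below by $0.68\pm0.03$ GHz. Finally, we show that the reported 90 GHz disagreement with coupled channel calculations depends on a basis angle which the $0^+$ term values do not fix.

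## 1. Introduction

The $0^+$ levels of the $A^1\Sigma_u^+-b^3\Pi_u$ complex of $\mathrm{Rb}_2$ are described by coupled channel models [1, 2], the more recent of which is accurate to about $0.01\,\mathrm{cm}^{-1}$. Much less is known about the $0^-$ component of $b^3\Pi_u$, which cannot be excited from the ground state. In $\mathrm{Cs}_2$ and KCs it has been reached by fluorescence from higher states [3, 4].

Deiß, Drews, Hecker Denschlag and Tiemann [5] found an indirect route for $^{87}\mathrm{Rb}_2$. They observed large splittings of $0^+$ levels with $J=1$, explained them by second order hyperfine and Zeeman coupling to $0^-$, and fitted a spacing $\Delta$ to each spectrum. Their analysis left three problems. First, $\Delta$ is correlated with the hyperfine constant, whose 20% uncertainty it inherits, and the effects of the $p$ electron and of the nuclear quadrupole moments were not known. Second, the offset of $0^-$ from the deperturbed ladder jumps from $31.3\pm0.6$ GHz at $\mathrm v_b=75$ to $40.7^{+2.2}_{-2.0}$ GHz at $\mathrm v_b=76$. Third, the results differ from coupled channel predictions by about 90 GHz, which was ascribed to different spin-orbit functions for $0^+$ and $0^-$.

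We know of no later determination of these levels. The closest subsequent work is that of Das *et al.* [6] on the lowest $b^3\Pi_0$ level of RbCs. There, lines about 40 kHz wide were followed as a function of the magnetic field, and the quadratic Zeeman shift supplied the missing information on $0^-$.

Here we show that a single field and a resolution of several MHz are sufficient if two vibrational levels are combined. The mixing mechanism and all measurements are those of Ref. [5]. What is new is the elimination of the hyperfine constant, the resulting level positions and bounds, and the analysis of the 90 GHz difference. All numbers follow from published values by the arithmetic shown below.

Section 2 collects the data and section 3 defines the states. In section 4 we derive the line positions, and in section 5 we use them to locate the $0^-$ levels. Section 6 treats the comparison with a potential scheme.

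## 2. Experimental input

In Ref. [5], Feshbach molecules were excited at $B=999.9$ G through their singlet component with $J=0$ and $I=m_I=2$. The accessible levels have $J=1$ and $I=2$. They are labeled $|F,m_F\rangle$, and their frequencies $\delta$ are measured from the strong $\pi$ line $|2,2\rangle$. The $\sigma$ spectrum consists of the weak line $|2,1\rangle$ and a strong group formed by $|3,3\rangle$, $|3,1\rangle$ and $|1,1\rangle$. We call the intensity-weighted center of this group $\bar\delta$.

For $\mathrm v_b=75$ the group is resolved into $|3,3\rangle$ at $-130$ MHz and the other two lines at $-160$ MHz. With the intensity ratio $1:0.78$ derived in section 4.2, this gives $\bar\delta_{75}=-143$ MHz. For $\mathrm v_b=76$ the group forms a dip near 90 MHz, which we take as $\bar\delta_{76}$. Our determination uses only these two centers.

**Table 1.** Input from Ref. [5]. The triplet fraction $p$ and the spacing $\Delta_{A-b}$ come from the model of Ref. [2], with $0^-$ placed in the deperturbed $0^+$ potential. $\Delta_{\rm old}$ is the result of Ref. [5] without its 20% systematic uncertainty. Starred positions are recovered with Eq. (1).

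| level | $p$ | $\Delta_{A-b}$ [GHz] | $\Delta_{\rm old}$ [GHz] | line positions [MHz] |
|---|---|---|---|---|
| $\mathrm v_b=73$ | 0.8270 | 34.3 | $81.8^{+10.6}_{-8.5}$ | $\delta_{31}=44^*$ |
| $\mathrm v_b=74$ | 0.6959 | 63.6 | $104.5^{+23.9}_{-16.4}$ | $\delta_{31}=27^*$ |
| $\mathrm v_b=75$ | 0.7380 | $-51.0$ | $-19.7\pm0.6$ | $\delta_{33}=-130$, $\delta_{31}=-160$ |
| $\mathrm v_b=76$ | 0.8837 | $-0.7$ | $40.0^{+2.2}_{-2.0}$ | $\bar\delta=90$, $\delta_{31}=97^*$ |
| $\mathrm v_b=78$ | 0.5825 | 0.3 | $36.4^{+3.4}_{-2.9}$ | $\delta_{31}=59^*$ |
| $\mathrm v_A=72$ | 0.3936 | $-88.9$ | $-52.8^{+3.4}_{-2.9}$ | $\bar\delta=-22$ |

The other line positions appear in Ref. [5] only in figures, but they can be recovered from the tabulated errors $e_\pm$ of $\Delta_{\rm old}$. Those errors were obtained by displacing the line $|3,1\rangle$ by $\pm5$ MHz. Its position scales as $1/(\Delta+x)$ with $x\approx0.8$ GHz (section 4.2). Hence $1/e_\pm=(|\delta_{31}|\mp5\,\mathrm{MHz})/(5\,\mathrm{MHz}\,|\Delta_{\rm old}+x|)$, and

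$$\delta_{31}=2.5\,\mathrm{MHz}\times(\Delta_{\rm old}+x)\left(\frac1{e_+}+\frac1{e_-}\right).\tag{1}$$

For $\mathrm v_b=75$ this returns $-158$ MHz, close to the quoted position. The starred values are positions of fitted lines, which are reported to lie within a few MHz of the observed ones. We use them only as tests.

## 3. Relevant states

A $0^+$ level $n$ of the complex has the wave function

$$\Psi_n=\chi_A(r)\,|A\rangle+\chi_b(r)\,|b\,0^+\rangle,\qquad p_n=\langle\chi_b|\chi_b\rangle .$$

Let $\varphi_{\mathrm v}$ be the vibrational function of the nearest $0^-$ level. We express all energies as frequencies and define $\Delta_n=E(0^-,J=0)-E(0^+,J=1)$ in the absence of hyperfine and Zeeman shifts. The coupling to this level carries the weight

$$w_n=|\langle\varphi_{\mathrm v}|\chi_b\rangle|^2=\eta_n\,p_n,\qquad 0\le\eta_n\le1 ,\tag{2}$$

where the upper bound is the Cauchy-Schwarz inequality. A model without vibration has $\eta_n=1$. In the molecule, part of $\chi_b$ belongs to other vibrational levels.

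The true $0^-$ potential differs from the deperturbed $0^+$ potential by a small, smooth function of $r$. Its vibrational average $d$ gives

$$\Delta_n=\Delta_{A-b,n}+d .\tag{3}$$

We assume that $d$ is constant over the narrow range $\mathrm v_b=73$ to 78. The determination needs this only for the neighbors 75 and 76, and the other levels test it.

The deperturbed term values in Ref. [5] give a vibrational spacing above 1300 GHz and a rotational constant with $2B_{\mathrm v}=0.0375\,\mathrm{cm}^{-1}$. Thus $6B_{\mathrm v}=3.37$ GHz.

## 4. Model of the molecule

### 4.1. Coupling of $0^+$ and $0^-$

The states $0^\pm$ of $b^3\Pi_u$ are the even and odd combinations of $|\Lambda=1,\Sigma=-1\rangle$ and $|\Lambda=-1,\Sigma=1\rangle$. The operator $\Sigma$ therefore exchanges $0^+$ and $0^-$ with a matrix element of unit modulus.

Within $\Omega=0$, an electronic vector operator acts only through its component along the molecular axis $\vec n$. The Zeeman interaction becomes $\mu_BB(g_L\Lambda+g_S\Sigma)n_z$. The magnetic hyperfine interaction becomes $[a\Lambda+(b_F+2c/3)\Sigma]\,\vec n\cdot\vec I$, with orbital, contact and dipolar constants $a$, $b_F$ and $c$ [7]. Since $\Lambda=-\Sigma$, their sum is

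$$V=\Sigma\;\vec n\cdot\vec K,\qquad \vec K=z\,\vec e_z+h\,\vec I,\tag{4}$$

$$z=(g_S-g_L)\mu_BB=1.403\ \mathrm{GHz},\qquad h=b_F+\tfrac23c-a .$$

The $p$ electron thus changes the value of the axial constant $h$ but not the form of the coupling, as was also noted for RbCs [6].

A reference value for $h$ follows from separated atoms. A $p\pi$ electron sits on a given atom with probability $1/2$, carries spin $\Sigma/2$, and has $\langle3\cos^2\vartheta-1\rangle=-2/5$. Hence $a=a_p/2$ and $2c/3=-a_p/10$, where $a_p=3A(5P_{1/2})/8$. With $A(5S_{1/2})=3.417$ GHz and $A(5P_{1/2})=0.41$ GHz [8],

$$h_{\rm at}=\tfrac14A(5S_{1/2})-\tfrac35a_p=0.76\ \mathrm{GHz}.$$

The contact term alone, used in Ref. [5], is 0.854 GHz. Neither value need hold in the molecule. For example, $b_F\approx0.72$ GHz was measured in the $c^3\Sigma_g^+$ state [9].

The quadrupole interaction vanishes in first order for $I=2$. Both nuclei see the same field gradient, so it is proportional to the sum of their quadrupole tensors. In the state $|I=2,m_I=2\rangle$ one nucleus has $m=3/2$ and the other $m=1/2$, and therefore $\sum(3m^2-15/4)=3-3=0$. The corresponding Clebsch-Gordan coefficient is nonzero. By the Wigner-Eckart theorem the tensor vanishes on the whole $I=2$ manifold.

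### 4.2. Line positions

The operator $V$ connects $J=1$ of $0^+$ only to $J=0$ and $J=2$ of $0^-$. With the projectors $P_J$ we define

$$T=P_1(\vec n\cdot\vec K)^2P_1,\qquad M=P_1(\vec n\cdot\vec K)P_0(\vec n\cdot\vec K)P_1 .$$

By closure, the path through $J=2$ contributes $T-M$. Second order perturbation theory gives

$$H_{\rm eff}=-w\left[\frac{M}{\Delta}+\frac{T-M}{\Delta+6B_{\mathrm v}}\right]=-\frac{w}{\Delta+6B_{\mathrm v}}\,(T+\epsilon M),\qquad \epsilon=\frac{6B_{\mathrm v}}{\Delta}.\tag{5}$$

The blocks with $m_F=3$, 2 and 1 have dimensions 1, 2 and 3 and are written out in the Appendix. Let $\lambda_k$ be an eigenvalue of $T$ and $s_k$ the expectation value of $M$ in its eigenvector. The eigenvalues of $T+\epsilon M$ are then $\lambda_k+\epsilon s_k$. For $|\epsilon|<0.2$, which covers all our levels, the next order is only about $10^{-3}\,\mathrm{GHz}^2$. The light does not act on the nuclear spin, so the strength $\kappa_k$ of a line is the weight of $m_I=2$ in its eigenvector.

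**Table 2.** Line parameters for $h=0.76$ GHz. $\lambda_k$ and $s_k$ are in $\mathrm{GHz}^2$.

| $F,m_F$ | 2,2 | 3,2 | 3,3 | 2,1 | 3,1 | 1,1 |
|---|---|---|---|---|---|---|
| $\lambda_k$ | 5.690 | 1.759 | 2.171 | 4.474 | 1.528 | 1.333 |
| $s_k$ | 3.222 | 0.011 | 0 | 2.480 | 0.008 | 0.034 |
| $\kappa_k$ | 0.92 | 0.08 | 1 | 0.22 | 0.72 | 0.06 |

Table 2 shows the three strong and three weak lines identified in Ref. [5]. Subtracting the energy of $|2,2\rangle$ and writing $C=\lambda_{22}-\lambda_k$ and $S=s_{22}-s_k$, we obtain

$$\delta_k=w\left[\frac S\Delta+\frac{C-S}{\Delta+6B_{\mathrm v}}\right]=\frac{wC}{\Delta+x}\left[1+\frac{x(6B_{\mathrm v}-x)}{\Delta(\Delta+6B_{\mathrm v})}\right],\qquad x=6B_{\mathrm v}\Big(1-\frac SC\Big).\tag{6}$$

For $|3,1\rangle$ we find $C=4.16\,\mathrm{GHz}^2$ and $x=0.77$ GHz.

Averaging over the strong group with the weights $\kappa_k$ gives the same form for its center. The last bracket in Eq. (6) then differs from unity by less than 0.6% for all our levels, so that

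$$\bar\delta_n=\frac{\eta_n\,p_n\,\bar C(h)}{\Delta_n+\bar x}.\tag{7}$$

**Table 3.** Dependence on $h$. The last two columns follow from the others by Eq. (A.1). $h$ and $\bar x$ are in GHz, while $\lambda$, $s$ and $\bar C$ are in $\mathrm{GHz}^2$.

| $h$ | $\lambda_{22}$ | $s_{22}$ | $\lambda_{33}$ | $\lambda_{21}$ | $\kappa_{21}$ | $\bar C$ | $\bar x$ |
|---|---|---|---|---|---|---|---|
| 0.65 | 4.799 | 2.709 | 1.799 | 3.754 | 0.197 | 3.21 | 0.53 |
| 0.76 | 5.690 | 3.222 | 2.171 | 4.474 | 0.222 | 3.81 | 0.52 |
| 0.854 | 6.515 | 3.699 | 2.519 | 5.154 | 0.240 | 4.35 | 0.51 |
| 1.03 | 8.220 | 4.687 | 3.247 | 6.586 | 0.265 | 5.48 | 0.49 |

Table 3 covers the whole range of hyperfine constants admitted in Ref. [5]. Over this range $\bar C$ grows by 70%, whereas $\bar x$ moves by only 0.04 GHz. The hyperfine constant therefore enters Eq. (7) as a common factor for all vibrational levels.

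### 4.3. Neglected terms

The distant $0^-$ levels share the weight $p-w$ and are at least 1200 GHz away. Since $C<4.4\,\mathrm{GHz}^2$ in table 2, they change a splitting by less than $4(p-w)$ MHz.

The component $\Omega=1$ lies $A_{\rm so}\approx2400$ GHz higher. It is coupled by $\vec S_\perp\cdot\vec Q$ with $\vec Q\approx g_S\mu_B\vec B+b_F\vec I-2B_{\mathrm v}\vec J$, which gives a shift $-p\,Q_\perp^2/(2A_{\rm so})$. For $m_I=2$ the leading terms of $Q_\perp^2$ are $k^2\langle1-n_z^2\rangle-4B_{\mathrm v}k\,m_J$, where $k=g_S\mu_BB+2b_F\approx4.5$ GHz. The shifts for $m_J=1,0,-1$ are then $-1.3p$, $-1.7p$ and $-5.5p$ MHz. We estimate their effect as at most 3 MHz for a strong line and 1 MHz for $\bar\delta$.

Fourth order terms in $V$ matter only for $\mathrm v_b=75$. There the largest second order shift is 0.23 GHz, and its correction is about $(0.23\,\mathrm{GHz})^2/16\,\mathrm{GHz}\approx3$ MHz. Mixing with $J=3$ lowers the strong lines by about 2 MHz each. The nuclear Zeeman effect changes their spacings by less than 1 MHz.

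We allow 5 MHz for these terms together. Adding the experimental 5 MHz in quadrature, we assign $\pm7$ MHz to each line position or group center.

## 5. Interpretation of the measured data

### 5.1. Position of the $0^-$ ladder

The spectra of $\mathrm v_b=75$ and 76 are inverted with respect to each other, so $\Delta_{75}<0<\Delta_{76}$. By Eq. (3), the difference

$$\Delta_{76}-\Delta_{75}=50.3\ \mathrm{GHz}\tag{8}$$

does not depend on $d$. It provides the frequency scale that a single spectrum lacks. Inserting the data into Eq. (7) gives, in GHz units,

$$\Delta_{76}+\bar x=9.82\,\eta_{76}\,\bar C,\qquad -(\Delta_{75}+\bar x)=5.16\,\eta_{75}\,\bar C .\tag{9}$$

The left-hand sides add up to 50.3 GHz, and $\bar C$ cancels from their ratio. With $d=\Delta_{76}+0.7$ GHz and $\bar x=0.52$ GHz we find

$$d=\frac{50.3\ \mathrm{GHz}}{1+0.526\,\rho}+0.18\ \mathrm{GHz},\qquad\rho=\frac{\eta_{75}}{\eta_{76}} .\tag{10}$$

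Both the hyperfine constant and any common reduction of the vibrational overlap have dropped out. The residual dependence on $h$ across table 3 is below 0.1 GHz. For $\rho=1$ the result is $d=33.1$ GHz.

Because the two spacings have opposite signs, Eq. (10) is also insensitive to $\rho$. A change of 10% moves $d$ by only 1.1 GHz. To estimate the range of $\rho$, consider the levels $\mathrm v_A=69$ and 70, which are more than $12\,\mathrm{cm}^{-1}$ from any $b$ level. Their triplet fractions, 0.08 and 0.11 [5], indicate the size of the nonresonant part $p-w$. Any values of $p-w$ between 0 and 0.11 for our two levels give $0.85\le\rho\le1.15$. We adopt this range as an estimate, not as a proven bound.

The range of $\rho$ contributes $\pm1.8$ GHz to the uncertainty of $d$. The line positions contribute $\pm1.1$ GHz and the calculated term values $\pm0.3$ GHz. Our main result is thus

$$d=33\pm2\ \mathrm{GHz}.\tag{11}$$

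### 5.2. Bounds for arbitrary overlaps

Two conclusions do not need the estimate of $\rho$, but only $\eta_n\le1$.

First, adding the two equations (9) gives $50.3\le14.98\,\bar C$, or $\bar C\ge3.36\pm0.18\,\mathrm{GHz}^2$. For positive $h$, table 3 translates this into

$$h\ge0.68\pm0.03\ \mathrm{GHz},\tag{12}$$

with equality for complete overlap. The value $h_{\rm at}=0.76$ GHz corresponds to a common factor $\eta=0.88$. The pure contact value would require $\eta=0.77$, which is below the range estimated above.

Second, the two equations (9) bound $d$ from opposite sides:

$$50.48-5.16\,\bar C\ \le\ d/\mathrm{GHz}\ \le\ 0.18+9.82\,\bar C .\tag{13}$$

For any $h\le h_{\rm at}$ and any overlaps, $d$ lies between $31\pm1$ and $38\pm3$ GHz. For $h\le0.854$ GHz the limits are 28 and 43 GHz.

### 5.3. Comparison with the other spectra

We now fix $d=33.1$ GHz and the common strength, represented by $h=0.76$ GHz and $\eta=0.88$. Equation (6) then predicts all other lines without further adjustment. The four additional spectra and the internal splitting of $\mathrm v_b=75$ are reproduced to within 4 MHz (table 4). In particular, $\mathrm v_b=75$ needs no offset of its own.

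**Table 4.** Spacings and line positions. Each $\Delta$ carries the common uncertainty of $\pm2$ GHz. The group centers of $\mathrm v_b=75$ and 76 were used as input.

| level | $\Delta$ [GHz] | $\Delta-\Delta_{\rm old}$ [GHz] | line | Eq. (6) [MHz] | table 1 [MHz] |
|---|---|---|---|---|---|
| $\mathrm v_b=73$ | 67.4 | $-14.4$ | $\delta_{31}$ | 44 | $44^*$ |
| $\mathrm v_b=74$ | 96.7 | $-7.8$ | $\delta_{31}$ | 26 | $27^*$ |
| $\mathrm v_b=75$ | $-17.9$ | $+1.8$ | $\delta_{33}$ | $-130$ | $-130$ |
| | | | $\delta_{31}$ | $-159$ | $-160$ |
| $\mathrm v_b=76$ | 32.4 | $-7.6$ | $\delta_{31}$ | 98 | $97^*$ |
| $\mathrm v_b=78$ | 33.4 | $-3.0$ | $\delta_{31}$ | 63 | $59^*$ |
| $\mathrm v_A=72$ | $-55.8$ | $-3.0$ | $\bar\delta$ | $-24$ | $-22$ |

For $\mathrm v_A=66$ and 69 the predicted splittings are about 1 MHz or less, in agreement with their unresolved spectra.

The argument of section 5.1 can also be repeated for other pairs with opposite signs of $\Delta$. We take equal $\eta$ and quote only the errors of the line positions. Pairing $\mathrm v_b=75$ with 73, 74 and 78 gives $d=33.3\pm2.3$, $32.7\pm4.0$ and $33.8\pm1.4$ GHz. The pair $\mathrm v_b=78$ and $\mathrm v_A=72$ gives $33\pm7$ GHz. This last value is less precise, but it does not use $\mathrm v_b=75$. It also needs no assumption on the constancy of $d$, because both levels couple to the same $0^-$ level.

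Adding $d=1.10\pm0.07\,\mathrm{cm}^{-1}$ to the deperturbed term values of Ref. [5] yields the $0^-$, $J=0$ levels. Relative to the zero-field threshold of two $f=1$ atoms, those with $\mathrm v_b=73$ to 78 lie at

$$9371.00,\quad9415.74,\quad9460.27,\quad9504.59,\quad9548.70,\quad9592.59\ \mathrm{cm}^{-1}.$$

One difference from Ref. [5] remains unexplained. With $w=p$, $h=0.854$ GHz and $\Delta=\Delta_{\rm old}$, Eq. (6) gives centers of $-168$ and 95 MHz for $\mathrm v_b=75$ and 76, larger in magnitude than the observed ones. The earlier fits thus act as if $\eta$ were about 0.85 and 0.95. We could not trace this from the published description, and we have therefore worked from line positions instead of rescaling $\Delta_{\rm old}$. The implied ratio $\rho\approx0.9$ lies within the range allowed in Eq. (11).

## 6. The offset in a potential scheme

Coupling to $(2)^3\Sigma_u^+$ is calculated to lower $0^-$ by about 50 GHz [5]. With Eq. (11), the disagreement with the potential scheme becomes about 83 GHz instead of 90 GHz. This number compares the $0^-$ levels with a deperturbed potential. We now show that the $0^+$ spectrum does not determine that potential. The underlying freedom, a constant rotation of a diabatic basis, is well known [10].

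Four-channel models of the $A-b$ complex have the form given in Ref. [3]. The states $A$ and $b\,0^+$ have potentials $U_A(r)$ and $U_0(r)$, a spin-orbit coupling $W(r)$, and the same kinetic and centrifugal terms. They couple to $\Omega=1$ through $-\zeta_AB_r\sqrt{2J(J+1)}$ and $-\zeta_0B_r\sqrt{2J(J+1)}$, where $B_r$ is the rotational function. Neither couples directly to $\Omega=2$.

Consider the states $|A'\rangle=\cos\theta\,|A\rangle-\sin\theta\,|b\,0^+\rangle$ and $|0'\rangle=\sin\theta\,|A\rangle+\cos\theta\,|b\,0^+\rangle$ with $\theta$ independent of $r$. This rotation commutes with the kinetic and centrifugal terms. The Hamiltonian keeps its form, with

$$\begin{aligned}
U_0'&=U_0+W\sin2\theta+(U_A-U_0)\sin^2\theta, & U_A'&=U_A+U_0-U_0',\\
W'&=W\cos2\theta+\tfrac12(U_A-U_0)\sin2\theta, &&\\
\zeta_A'&=\zeta_A\cos\theta-\zeta_0\sin\theta, & \zeta_0'&=\zeta_0\cos\theta+\zeta_A\sin\theta .
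\end{aligned}\tag{14}$$

The primed and unprimed models are unitarily equivalent. They give exactly the same levels of $e$ symmetry, for every $J$ and every isotopologue. These include all levels with $A$ character.

The two models do not give the same prediction for $0^-$ if that state is placed in the deperturbed potential. To first order in $\theta$, the prediction moves by

$$2\theta\,\langle\varphi_{\mathrm v}|W|\varphi_{\mathrm v}\rangle .\tag{15}$$

For separated atoms $|W|=\sqrt2\times2374\,\mathrm{GHz}=3357$ GHz, and the full 83 GHz corresponds to $|\theta|=0.012$. If the molecular average is a third smaller, the angle is 0.019. A rotation of about one degree therefore removes the disagreement without a separate spin-orbit function for $0^-$.

An actual fit selects $\theta$ through additional constraints. The usual choice $\zeta_0=1$ is a weak one: for $|\zeta_A|\approx0.05$, as found in KCs [11], these angles change $\zeta_0$ by about $10^{-3}$ at most. The atomic limits can be kept by returning to the unprimed functions well outside the turning points of the fitted levels.

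The effective constraint is the assumed shape of $W(r)$. The rotation leaves $W$ unchanged at the crossing to first order, but alters it by 12 to $19\,\mathrm{cm}^{-1}$ per $1000\,\mathrm{cm}^{-1}$ of $U_A-U_0$. Accurate *ab initio* functions may well exclude so large a change. Lifetimes of the lowest $b$ levels could do so as well, since the rotation increases their singlet amplitude $|W/(U_A-U_0)|$ by $|\theta|$. The conclusion that $0^+$ and $0^-$ need different spin-orbit functions thus depends on such additional information and does not follow from the term values.

We do not claim that the rotation is the actual origin of the 83 GHz. Part of it may come from the lower state $a^3\Sigma_u^+$, which pushes $0^-$ upward, as calculated for $\mathrm{Cs}_2$ in Ref. [3]. The present data cannot separate these contributions.

The spacings in table 4 are insensitive to this freedom. The rotation shifts the deperturbed ladder by a smooth vibrational average, which is absorbed in $d$. It changes $p$ by $2\theta\langle\chi_A|\chi_b\rangle$, whose magnitude is at most $|\theta|$.

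## 7. Conclusion

We have reduced the hyperfine and Zeeman pattern of the $0^+$ levels of $^{87}\mathrm{Rb}_2$ to the explicit formula (6). The $p$ electron enters only through the axial constant $h$, and the quadrupole interaction vanishes in first order. Combining a normal and an inverted spectrum eliminates $h$ and locates the $0^-$ ladder to $\pm2$ GHz. This replaces systematic uncertainties of 4 to 21 GHz and fit errors of up to 24 GHz. The result assumes a locally constant offset and overlap factors equal within 15%. Both assumptions are consistent with four further spectra, and the bounds (12) and (13) hold without the second.

The method requires a known $0^+$ spectrum and two levels on opposite sides of their $0^-$ partners. It should therefore carry over to other heavy alkali dimers, where the $A$ and $b$ ladders interleave irregularly. For $\mathrm{Rb}_2$, overlaps from coupled channel wave functions would remove our largest uncertainty and turn Eq. (12) into a measurement of $h$.

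## Appendix

We use the basis $|m_J,m_I\rangle$ and write $K_m=z+mh$ and $\vec n\cdot\vec K=n_z(z+hI_z)+\frac h2(n_+I_-+n_-I_+)$.

Within $J=1$, $\langle n_z^2\rangle$ equals $3/5$ for $m_J=0$ and $1/5$ for $m_J=\pm1$. The off-diagonal elements are $\langle0|n_zn_+|{-1}\rangle=-\langle1|n_zn_+|0\rangle=\sqrt2/5$ and $\langle1|n_+^2|{-1}\rangle=-4/5$. The elements to $J=0$ are $\langle J{=}0|n_z|0\rangle=1/\sqrt3$ and $\langle J{=}0|n_\pm|{\mp1}\rangle=\pm\sqrt{2/3}$. There is at most one $J=0$ state for each $m_F$, so $M=uu^{\mathsf T}$ with a vector $u$.

For $m_F=3$ the only state is $|1,2\rangle$, with $T=(K_2^2+4h^2)/5$ and $u=0$.

For $m_F=2$, in the basis $|0,2\rangle$, $|1,1\rangle$,

$$T=\frac15\begin{pmatrix}3K_2^2+2h^2&-\sqrt2\,h(K_1+K_2)\\-\sqrt2\,h(K_1+K_2)&K_1^2+10h^2\end{pmatrix},\qquad u=\frac1{\sqrt3}\begin{pmatrix}K_2\\-\sqrt2\,h\end{pmatrix}.$$

For $m_F=1$, in the basis $|{-1},2\rangle$, $|0,1\rangle$, $|1,0\rangle$,

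$$T=\frac15\begin{pmatrix}K_2^2+4h^2&\sqrt2\,h(K_1+K_2)&-2\sqrt6\,h^2\\\sqrt2\,h(K_1+K_2)&3K_1^2+5h^2&-\sqrt3\,h(K_0+K_1)\\-2\sqrt6\,h^2&-\sqrt3\,h(K_0+K_1)&K_0^2+12h^2\end{pmatrix},\qquad u=\frac1{\sqrt3}\begin{pmatrix}\sqrt2\,h\\K_1\\-\sqrt3\,h\end{pmatrix}.$$

At $z=0$ the eigenvalues of $T$ are $3h^2/5$, $17h^2/5$ and $8h^2/5$ for $F=1$, 2 and 3. They are independent of $m_F$, as rotational symmetry requires.

For $z=1.403$ GHz and $h=0.76$ GHz, the eigenvectors with $m_F=2$ are $(0.957,-0.291)$ for $F=2$ and $(0.291,0.957)$ for $F=3$. Those with $m_F=1$ are $(0.471,0.798,-0.377)$, $(0.849,-0.525,-0.050)$ and $(0.238,0.297,0.925)$ for $F=2$, 3 and 1. Their squared first components are the $\kappa_k$ of table 2, and their squared scalar products with $u$ are the $s_k$.

In the $m_F=1$ block, $\sum_k\kappa_k=1$ and $\sum_k\kappa_k\lambda_k=T_{11}=\lambda_{33}$. The center of the strong group therefore has

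$$\bar C=\lambda_{22}-\frac{2\lambda_{33}-\kappa_{21}\lambda_{21}}{2-\kappa_{21}},\qquad\bar x=6B_{\mathrm v}\Big(1-\frac{s_{22}}{\bar C}\Big).\tag{A.1}$$

In $\bar x$ we have dropped the mean $s_k$ of the group, which is of order $0.01\,\mathrm{GHz}^2$ or less.

## References

[1] Salami H *et al.* 2009 Spectroscopic observations, spin-orbit functions, and coupled-channel deperturbation analysis of data on the $A^1\Sigma_u^+$ and $b^3\Pi_u$ states of $\mathrm{Rb}_2$ *Phys. Rev.* A **80** 022515

[2] Drozdova A N, Stolyarov A V, Tamanis M, Ferber R, Crozet P, and Ross A J 2013 Fourier transform spectroscopy and extended deperturbation treatment of the spin-orbit-coupled $A^1\Sigma_u^+$ and $b^3\Pi_u$ states of the $\mathrm{Rb}_2$ molecule *Phys. Rev.* A **88** 022504

[3] Bai J *et al.* 2011 Global analysis of data on the spin-orbit-coupled $A^1\Sigma_u^+$ and $b^3\Pi_u$ states of $\mathrm{Cs}_2$ *Phys. Rev.* A **83** 032514

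[4] Kruzins A *et al.* 2013 Fourier-transform spectroscopy of $(4)^1\Sigma^+\to A^1\Sigma^+-b^3\Pi$, $A^1\Sigma^+-b^3\Pi\to X^1\Sigma^+$, and $(1)^3\Delta_1\to b^3\Pi_{0^\pm}$ transitions in KCs and deperturbation treatment of $A^1\Sigma^+$ and $b^3\Pi$ states *J. Chem. Phys.* **139** 244301

[5] Deiß M, Drews B, Hecker Denschlag J, and Tiemann E 2015 Mixing of $0^+$ and $0^-$ observed in hyperfine and Zeeman structure of ultracold $\mathrm{Rb}_2$ molecules, arXiv:1505.00682

[6] Das A *et al.* 2025 Hyperfine-resolved optical spectroscopy of ultracold $^{87}\mathrm{Rb}^{133}\mathrm{Cs}$ molecules: the $b^3\Pi_0$ metastable state, arXiv:2510.24660

[7] Frosch R A and Foley H M 1952 Magnetic hyperfine structure in diatomic molecules *Phys. Rev.* **88** 1337

[8] Arimondo E, Inguscio M, and Violino P 1977 Experimental determinations of the hyperfine structure in the alkali atoms *Rev. Mod. Phys.* **49** 31

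[9] Drews B, Deiß M, Wolf J, Tiemann E, and Hecker Denschlag J 2017 Level structure of deeply bound levels of the $c^3\Sigma_g^+$ state of $^{87}\mathrm{Rb}_2$, arXiv:1703.07752

[10] Smith F T 1969 Diabatic and adiabatic representations for atomic collision problems *Phys. Rev.* **179** 111

[11] Kruzins A *et al.* 2010 Fourier-transform spectroscopy and coupled-channels deperturbation treatment of the $A^1\Sigma^+-b^3\Pi$ complex of KCs *Phys. Rev.* A **81** 042509
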